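# A short proof of Gras's theorem on the first anticyclotomic layer

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $m\equiv3\pmod 9$. Gras proved that the first layer of the anticyclotomic $\mathbb Z_3$-extension of $\mathbb Q(\sqrt{-m})$ is unramified whenever a prime above $3$ is not a cube in the class group of $\mathbb Q(\sqrt{m/3})$. We deduce this from one ideal factorization and one Hilbert symbol. The same argument gives his companion theorem on the $3$-adic regulator. We also give short proofs of his logarithmic description of the first layer and of his capitulation criteria.

## 1. The theorem and previous work

Let $p$ be an odd prime and $m>0$ a squarefree integer. Put $k=\mathbb Q(\sqrt{-m})$, and let $k^{\rm ac}=\bigcup k_n$ be its anticyclotomic $\mathbb Z_p$-extension. As in [G], we exclude $m=p=3$.

For a number field $L$, let $A_L$ be its $p$-class group. Let $X_L$ be the Galois group of its maximal abelian pro-$p$ extension unramified outside $p$, and let $T_L$ be the torsion subgroup of $X_L$. We write $\operatorname{rk}B=\dim_{\mathbb F_p}B/B^p$.

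In §§1–3 we take $p=3$ and $m\equiv3\pmod 9$. Then $3$ splits as $\mathfrak p\mathfrak p'$ in $F=\mathbb Q(\sqrt{m/3})$. The field $k$ has a single prime $\mathfrak l$ above $3$, with completion $E=\mathbb Q_3(\zeta)$, where $\zeta$ is a primitive cube root of unity. Let $W\subseteq T_k$ be the image of $\langle\zeta\rangle$ under the local reciprocity map $\operatorname{rec}_E$. Let $R=\ker(T_F\to A_F)$ be the normalized $3$-adic regulator of $F$.

**Theorem 1** (Gras [G, Result E]). *Suppose that*
$$\text{the class of }\mathfrak p\text{ is not a cube in }\mathrm{Cl}(F).\tag{$*$}$$
*Then:*

*(a) The extension $k_1/k$ is unramified.*

*(b) $W$ is a direct factor of $T_k$ if and only if $R\subseteq T_F^3$.*

*Moreover, $(*)$ is equivalent to $\operatorname{rk}T_k=\operatorname{rk}A_F$.*

Gras calls this the *Normal Split case*. His further hypothesis $A_F\ne1$ follows from $(*)$. He expresses $R\subseteq T_F^3$ by saying that $R$ is not a direct factor in $T_F/T_F^3$.

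**Previous work.** The only proof of Theorem 1 that I know is the one in [G, §§4–5]. It first classifies the Kummer radicals and then proves (a) by contradiction. That argument uses a refined Scholz reflection formula, involving the $3$-primary pseudo-units of both $k$ and $F$. It compares ranks with the Bertrandias–Payan module, and finally describes $W$ by infinitesimal ideal classes. In the other ramified case, $m\equiv 6\pmod 9$, Bröker, Hubbard and Washington [BHW, Theorem 5.1] showed that $k^{\rm ac}$ contains the $3$-Hilbert class field of $k$ if $A_F=1$.

**What is new.** The contribution is a direct proof of Theorem 1. Condition $(*)$ makes the Kummer generator of $k_1$ a unit of $\mathbb Q_3$ up to cubes, and a Hilbert symbol then makes it a cube. This proves (a) without the reflection formula, primary elements, rank computations or infinitesimal classes. The rest of the theorem is a short dimension count.

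The tools are classical. The Kummer descent goes back to Scholz [S] and is also used in [BHW, Lemma 5.2]. Local roots of unity as obstructions to embedding in a $\mathbb Z_p$-extension appear in Bertrandias–Payan [BP]; see [MN, §3.2] for the formulation by Hilbert symbols, and also [BHW, §2].

Sections 4 and 5 prove the other theorems named in the abstract of [G]. They are not needed for Theorem 1. No result of [G] is used anywhere.

## 2. Proof that $k_1/k$ is unramified

We recall two textbook facts.

**Kummer theory.** Let $\{L,L^*\}=\{k,F\}$ and $M=kF=L(\zeta)$. Let $D(L)$ be the group of continuous characters $\mathrm{Gal}(\overline L/L)\to\mathbb Z/3$ that are unramified outside $3$ and on which the nontrivial element of $\mathrm{Gal}(L/\mathbb Q)$ acts by $-1$. Then
$$D(L)\cong V(L^*):=\bigl\{w\in L^{*\times}/L^{*\times3}:\ Nw\in\mathbb Q^{\times3},\ \ 3\mid\operatorname{ord}_{\mathfrak q}w\ \text{ for all }\mathfrak q\nmid3\bigr\},\tag1$$
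and the character corresponding to $w$ cuts out $M(\sqrt[3]w)$ over $M$.

Indeed, the Kummer isomorphism over $M$ twists the action of $\mathrm{Gal}(M/\mathbb Q)$ by the character of $\mathbb Q(\zeta)$. It therefore exchanges the eigenspaces for the quadratic characters of $L$ and $L^*$. These eigenspaces descend to $L$ and $L^*$ because $3\nmid[M:\mathbb Q]$. Away from $3$, ramification is detected by valuations modulo $3$.

**A Hilbert symbol.** For $u\in\mathbb Z_3^\times$,
$$\operatorname{rec}_E(\zeta)\text{ fixes }\sqrt[3]u\iff u\text{ is a cube in }\mathbb Q_3.\tag2$$

Indeed, by skew-symmetry of the cubic Hilbert symbol of $E$, the left side says that $\operatorname{rec}_E(u)$ fixes $\zeta_9=\sqrt[3]\zeta$. Since $N_{E/\mathbb Q_3}u=u^2$, this automorphism sends $\zeta_9$ to $\zeta_9^{u^{-2}}$ (see [N, Ch. V, §§2–3] for both facts). So the condition is $u\equiv\pm1\pmod9$, which describes the cubes in $\mathbb Z_3^\times$.

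**Proposition.** *Assume $(*)$. A character $\chi\in D(k)$ is everywhere unramified if and only if $\chi(\operatorname{rec}_E\zeta)=0$.*

*Proof.* An unramified character kills the images of all local units.

Conversely, suppose $\chi(\operatorname{rec}_E\zeta)=0$, and let $w\in V(F)$ correspond to $\chi$. Since $Nw$ is a cube,
$$(w)=(\mathfrak p/\mathfrak p')^j\,\mathfrak a^3\tag3$$
for some integer $j$ and some ideal $\mathfrak a$. The class of $\mathfrak p/\mathfrak p'$ is $[\mathfrak p]^2$, which is not a cube. Hence $3\mid j$, so in $F_{\mathfrak p}=\mathbb Q_3$ the element $w$ is a unit $u$ times a cube.

The completion of $M$ above $\mathfrak p$ is $E=k_{\mathfrak l}$, so locally at $\mathfrak l$ the character $\chi$ cuts out $E(\sqrt[3]u)$. By (2), $u$ is a cube. Thus $\chi$ is locally trivial at $\mathfrak l$, the only prime at which it could ramify. ∎

*Proof of Theorem 1(a).* A character cutting out $k_1$ lies in $D(k)$. It is the reduction modulo $3$ of a character with values in the torsion-free group $\mathbb Z_3$. It therefore kills the element $\operatorname{rec}_E\zeta$ of finite order, and the Proposition applies. ∎

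The argument proves more. Under $(*)$, any $\chi\in D(k)$ that lifts to a character with values in $\mathbb Z/9$, even just locally at $\mathfrak l$, is unramified.

## 3. The rest of Theorem 1

For any number field $L$ and odd prime $p$, let $U_L$ be the pro-$p$ part of $(\mathcal O_L\otimes\mathbb Z_p)^\times$. Class field theory [W, §13.1] gives the exact sequence
$$\mathcal O_L^\times\otimes\mathbb Z_p\longrightarrow U_L\longrightarrow X_L\longrightarrow A_L\longrightarrow1.\tag4$$

For quadratic $L$, superscripts $\pm$ denote eigenspaces under $\mathrm{Gal}(L/\mathbb Q)$. We have $X_L^+\cong X_{\mathbb Q}\cong\mathbb Z_p$ and $A_L^+=1$, and $U_L^-$ has $\mathbb Z_p$-rank one. Hence (4) gives the usual descriptions:

- For the imaginary field $k$, the group $U_k$ injects into $X_k$, and $X_k^-\cong\mathbb Z_p\times T_k$. In particular, in Theorem 1 the group $W$ has order $3$.
- For the real field $F$, we have $X_F^-=T_F$, and this group surjects onto $A_F$.

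Return to $p=3$. Since $D(L)=\operatorname{Hom}(X_L^-,\mathbb Z/3)$, the isomorphism (1) gives
$$\dim V(F)=1+\operatorname{rk}T_k,\qquad \dim V(k)=\operatorname{rk}T_F.\tag5$$
Let $S(L)\subseteq V(L)$ consist of those $w$ for which $(w)$ is the cube of an ideal. It is an extension of $\mathrm{Cl}(L)[3]$ by the units modulo cubes, so
$$\dim S(F)=1+\operatorname{rk}A_F,\qquad \dim S(k)=\operatorname{rk}A_k.\tag6$$

*The two forms of the hypothesis.* We saw from (3) that $(*)$ implies $V(F)=S(F)$. If $(*)$ fails, some ideal $(\mathfrak p/\mathfrak p')\mathfrak a^3$ is principal. A generator has norm $\pm(N\mathfrak a)^3$, so it lies in $V(F)\setminus S(F)$. Thus $(*)$ is equivalent to $V(F)=S(F)$. By (5) and (6), this says $\operatorname{rk}T_k=\operatorname{rk}A_F$.

*Proof of (b).* We have $V(k)=S(k)$, because $\operatorname{ord}_{\mathfrak l}w=\operatorname{ord}_3Nw$. So $\operatorname{rk}T_F=\operatorname{rk}A_k$. The Proposition says that $A_k$ and $X_k^-/W$ have the same characters with values in $\mathbb Z/3$. Therefore
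$$\operatorname{rk}T_F=1+\operatorname{rk}(T_k/W),\qquad \operatorname{rk}(T_F/R)=\operatorname{rk}A_F=\operatorname{rk}T_k.$$
The two left sides are equal exactly when $R\subseteq T_F^3$. The two right sides are equal exactly when $W\not\subseteq T_k^3$. As $W$ has order $3$, this last condition says that $T_k$ retracts onto $W$, that is, $W$ is a direct factor. ∎

## 4. The logarithmic description of the layers

Now let $p$ be any odd prime and $v$ the $p$-adic valuation. For a number field $L$, let $I$ be the group of ideals prime to $p$ and $P$ its subgroup of principal ideals. If $\mathfrak a\in I$ and $\mathfrak a^N=(\beta)$ with $N\geq1$, Gras's logarithm is
$$\operatorname{Log}\mathfrak a=\tfrac1N\log\beta\ \in\ (L\otimes\mathbb Q_p)/\mathbb Q_p\log\mathcal O_L^\times .$$
Extend it linearly to $I\otimes\mathbb Z_p$, and call its image $\Lambda$. Let $\widetilde L$ be the compositum of the $\mathbb Z_p$-extensions of $L$, and $\widetilde L_1$ its maximal subextension of exponent $p$. The *Artin group* of an extension is the kernel of its Artin map on $I\otimes\mathbb Z_p$.

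**Theorem 2** (cf. [G, Results B and C]).

*(a) Sending the Artin symbol of $\mathfrak a$ to $\operatorname{Log}\mathfrak a$ gives an isomorphism $\mathrm{Gal}(\widetilde L/L)\cong\Lambda$. The Artin group of $\widetilde L_1$ is $\operatorname{Log}^{-1}(p\Lambda)$. It is generated by $\operatorname{rk}T_L$ elements together with the kernel of $I\otimes\mathbb Z_p\to X_L/X_L^p$. It is also the norm of the corresponding group for $L(\mu_p)$.*

*(b) Take $L=k$. Let $H$ be its $p$-Hilbert class field and $W$ the torsion subgroup of $U_k$. Then $\mathrm{Gal}(k^{\rm ac}/k)\cong\Lambda^-$, and*
$$[\Lambda^-:\operatorname{Log}(P\otimes\mathbb Z_p)^-]=[k^{\rm ac}\cap H:k]=\frac{|A_k|}{|T_k/W|}.$$

*(c) Let $\mathfrak a$ be an ideal of $k$ prime to $p$, with $\mathfrak a^N=(\beta)$ and $\log\beta=C_0+C_1\sqrt{-m}$. Its Artin symbol in $k_n/k$ is trivial if and only if*
$$v(C_1)\ \ge\ v(N)+v(|T_k|)-v(|A_k|)-v(m)+n+1.$$

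When $n=1$ and $N$ is the exponent of $\mathrm{Cl}(k)$, the right side is Gras's bound Val. The index computation below replaces his case-by-case determination of $\log U_k$.

*Proof.* (a) Choose the sign of $U_L\to X_L$ so that the image of any $\beta$ prime to $p$ is the Artin symbol of $(\beta)$. Tensor (4) with $\mathbb Q_p$. Since $\log$ identifies $U_L\otimes_{\mathbb Z_p}\mathbb Q_p$ with $L\otimes\mathbb Q_p$, we get
$$X_L\otimes_{\mathbb Z_p}\mathbb Q_p\cong(L\otimes\mathbb Q_p)/\mathbb Q_p\log\mathcal O_L^\times,$$
and the symbol of $\mathfrak a$ goes to $\operatorname{Log}\mathfrak a$. Artin symbols generate $X_L$ over $\mathbb Z_p$, so $\mathrm{Gal}(\widetilde L/L)=X_L/T_L\cong\Lambda$.

The field $\widetilde L_1$ is the fixed field of $T_LX_L^p$, the preimage of $p\Lambda$. Since $T_L$ is a direct factor of $X_L$, we have $T_LX_L^p/X_L^p\cong T_L/T_L^p$, which gives the number of generators.

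Finally, norm and extension of ideals induce homomorphisms between $X_{L(\mu_p)}$ and $X_L$, so they respect the subgroups $TX^p$. Their composite on $I\otimes\mathbb Z_p$ is the $[L(\mu_p):L]$-th power map, whose exponent is a unit of $\mathbb Z_p$. This gives the assertion about norms.

(b) Taking minus parts in (a) gives $\mathrm{Gal}(k^{\rm ac}/k)=X_k^-/T_k\cong\Lambda^-$. The image of $U_k^-$ in $\Lambda^-$ is $\operatorname{Log}(P\otimes\mathbb Z_p)^-$. Also $X_k^-/U_k^-=\mathrm{Gal}(H/k)\cong A_k$ and $T_k\cap U_k^-=W$. Thus all three numbers equal $[X_k^-:T_kU_k^-]$.

(c) Put $U_1=1+p(\mathcal O_k\otimes\mathbb Z_p)$. The logarithm maps $U_1^-$ isomorphically onto $p\mathbb Z_p\sqrt{-m}$, so $U_1^-\cap T_k=1$. Moreover $[U_k^-:U_1^-]=p^{v(m)}$: the group $U_k/U_1$ is trivial unless $p\mid m$, in which case it has order $p$ and conjugation inverts its generator $1+\sqrt{-m}$. Hence
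$$[\Lambda^-:p\mathbb Z_p\sqrt{-m}]=[X_k^-:T_kU_1^-]=\frac{|A_k|\,p^{v(m)}}{|T_k|}.$$
So $\Lambda^-=p^c\mathbb Z_p\sqrt{-m}$ with $c=1+v(|T_k|)-v(|A_k|)-v(m)$. The symbol of $\mathfrak a$ is trivial on $k_n$ exactly when $(C_1/N)\sqrt{-m}\in p^n\Lambda^-$. This is the stated inequality. ∎

## 5. The capitulation criteria

For completeness we prove the two criteria in [G, Results F and G]. No novelty is claimed here. The first proof is the unipotence argument of Kundu–Washington [KW, §3]. The second criterion, which Gras credits to Greenberg and Gerth, is a standard application of Nakayama's lemma.

**Theorem 3.** *Let $K=\bigcup K_n$ be a totally ramified $\mathbb Z_p$-extension of $k$.*

*(a) If $A_{K_1}\cong(\mathbb Z/p)^2$, then $A_k$ capitulates in $K_1$.*

*(b) If $p$ does not split in $k$, then $\lambda(K/k)=\mu(K/k)=0$ if and only if $A_k$ capitulates in $K$.*

*Proof.* Let $\sigma$ be a topological generator of $\mathrm{Gal}(K/k)$. Put $t=\sigma-1$ and $\nu_n=1+\sigma+\dots+\sigma^{p^n-1}$. The norm $A_{K_n}\to A_k$ is surjective, so the image of $A_k$ in $A_{K_n}$ is $\nu_nA_{K_n}$.

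(a) On $\mathbb F_p^2$ the operator $t$ is nilpotent, so $t^2=0$. Hence $\nu_1=t^{p-1}=0$.

(b) The module $Y=\varprojlim A_{K_n}$ is finitely generated over $\mathbb Z_p[[t]]$. Since there is one prime above $p$ and it is totally ramified, $A_{K_n}=Y/t\nu_nY$ [W, Proposition 13.22]. So $A_k$ capitulates in $K_n$ exactly when $\nu_nY=t\nu_nY$. By Nakayama's lemma this means $\nu_nY=0$. If that holds, then $Y=A_{K_n}$ is finite, so $\lambda=\mu=0$. Conversely, if $\lambda=\mu=0$, then $Y$ is finite and is killed by $\nu_n\in(p,t)^n$ for large $n$. ∎
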